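# Krein Regularization of QED to All Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

QED is regularized by the Krein propagator with the Gaussian fluctuation of the light cone kept exactly. Continued from spacelike momenta, this propagator has a positive spectral density and no ghost pole. With Euclidean loop integration and a photon mass as infrared regulator, every diagram is finite and the Ward–Takahashi identities hold. As the fluctuation is removed, the normalized Green functions converge to those of renormalized QED at every order. The one-loop self-energies and vertex function are given in closed form. The 34 MHz deficit of the earlier Krein value of the Lamb shift is absent, and the leading corrections to the Lamb shift and the magnetic anomaly are calculated.

*Keywords*: Krein regularization; Light-cone fluctuation; Ward–Takahashi identity; Lamb shift

## 1 Introduction

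A covariant quantization of the massless minimally coupled scalar field in de Sitter space requires modes of negative norm [1]. When such modes are kept in Minkowski space, the Feynman propagator is replaced by its real part. This is bounded apart from a delta function on the light cone. Ford [2] showed that fluctuations of the metric spread the delta function into a Gaussian. Krein regularization combines the two effects [3].

Forghan, Takook and Zarei [4] applied the method to QED. They dropped the Fourier transform $\tilde G_1$ of the Gaussian, put the remaining propagator $m^2/[k^2(k^2-m^2)]$ on electron lines, and obtained finite one-loop functions. Their Lamb shift is 1018.19 MHz, against the standard 1052.1 MHz at the same order, and they named the omission of $\tilde G_1$ as a possible cause. The truncated propagator also has a ghost pole at $k^2=0$. As section 4 shows, it breaks gauge invariance as well.

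Takook [5] later proposed that the method reproduces the standard theory at all orders, but gave no estimate of multi-loop integrals. Recently he expressed $\tilde G_1$ as a Meijer function, showed that it cancels the ghost pole, and calculated a massless scalar bubble [6]. The finiteness of general amplitudes is left open there.

In this paper the fluctuation is kept exactly and is assigned to the diagrams in a gauge invariant way. We prove three results.

i) The smeared propagator, continued from spacelike momenta, has one pole and one cut, both of positive weight (section 2).

ii) At one loop, the Lamb shift and the magnetic anomaly take their standard values, up to explicit corrections of first and second order, respectively, in the width of the fluctuation (sections 3–5).

iii) At every order the diagrams are finite and obey the Ward–Takahashi identities. After normalization, the Green functions tend to those of renormalized QED at a power rate that does not depend on the order (section 6).

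Finite gauge invariant versions of QED are known. Lee and Wick [7] use heavy negative-norm fields, Efimov [8] uses an entire photon form factor, and Bakr [9] uses a minimal proper time. From [8] we take the idea of leaving open electron lines unchanged. The treatment of the closed loop follows Schwinger [10], as in [9]. The convergence proof uses the flow equations of [11, 12], and [13] contains an earlier proof of renormalizability with gauge invariant loops. To our knowledge, the positivity in i), the values in ii), and a proof of iii) for a Krein regulator are new.

## 2 Propagators in Krein space

Let $2\sigma_0=(x-x')^2$. As distributions, the scalar Krein propagator and its Fourier transform are

$$G_T=-\frac1{16\pi^2}\int_0^\infty\frac{ds}{s^2}\cos\Big(\frac{\sigma_0}{2s}+m^2s\Big),\qquad \tilde G_T(k)=PP\frac1{k^2-m^2}=\int_0^\infty ds\,\sin[s(k^2-m^2)].\tag{2.1}$$

The metric fluctuation replaces $\sigma_0$ by $\sigma_0+\sigma_1$. As in [4, 6], $\sigma_1$ is a centred Gaussian variable of constant variance. Averaging multiplies both integrands by

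$$\langle e^{i\sigma_1/2s}\rangle=e^{-\kappa^2/s^2},\qquad \kappa^2=\tfrac18\langle\sigma_1^2\rangle.\tag{2.2}$$

For $u=m^2-k^2>0$ we therefore have $\langle\tilde G_T(k)\rangle=-D(u)$, where

$$D(u)=\frac{\Phi(\kappa u)}u,\qquad \Phi(\xi)=1+\int_0^\infty\big(e^{-\xi^2/\tau^2}-1\big)\sin\tau\,d\tau.\tag{2.3}$$

The average is an odd function of $k^2-m^2$. For $m=0$ it is $\tilde G_1$, with the Gaussian normalized to unity as in [6]. For $m>0$ we average the Bessel term too.

The function $\Phi$ has the representation [Appendix A]

$$\Phi(\xi)=\int_{\mathrm{Re}\,\zeta=c}\frac{d\zeta}{2\pi i}\,\varphi(\zeta)\,\xi^{-\zeta},\qquad \varphi(\zeta)=\tfrac12\Gamma(1+\zeta)\Gamma(\zeta/2)\cos\frac{\pi\zeta}2,\tag{2.4}$$

for $c>0$. For $-2<c<0$ the same integral gives $\Phi-1$. In the sector $|\arg\xi|\le\pi/8$, for all $j,N\ge0$ and $0<\delta<2$,

$$|(\xi\partial_\xi)^j\Phi|\le K(1+|\xi|)^{-N},\qquad |(\xi\partial_\xi)^j(\Phi-1)|\le K|\xi|^\delta.\tag{2.5}$$

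Here and below $K$ is a constant that may change from line to line. With $\psi=\Gamma'/\Gamma$, we also have

$$\Phi(\xi)=1+\sum_{n\ge1}\frac{\xi^{2n}}{n!\,(2n-1)!}\Big[\ln\xi-\psi(2n)-\tfrac12\psi(n+1)\Big].\tag{2.6}$$

For real $\xi$, formulas equivalent to (2.4) and (2.6) appear in [6].

We now continue $D$ away from spacelike momenta. By (2.6),

$$D(u)=\frac1u+\rho(u)\ln(\kappa u)+E(u),\qquad \rho(u)=\sum_{n\ge1}\frac{\kappa^{2n}u^{2n-1}}{n!\,(2n-1)!},\tag{2.7}$$

where $\rho$ and $E$ are real, odd, entire functions. Thus $D$ is analytic in the plane cut along the negative axis. Since $\rho$ is odd, on the cut we find

$$D(-t-i0)=-D(t)+i\pi\,[\delta(t)+\rho(t)],\qquad \rho(t)>0\ \text{ for }t>0.\tag{2.8}$$

This proves i). The real part is the Krein propagator at timelike momenta. The imaginary part consists of a particle pole of unit residue and a positive continuum.

The sign has a simple origin. The $n$th coefficient of $\rho$ equals $\langle\sigma_1^{2n}\rangle/[4^n(2n)!\,(2n-1)!]$, so only even moments occur. A fixed zero-point length [14], by contrast, gives a density that is not positive [15]. The Krein average is needed too, because the smeared Feynman function is complex at spacelike momenta.

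Positivity does not conflict with the rapid decrease (2.5). The density $\rho$ grows faster than any power, so $D$ has no Källén–Lehmann representation with finitely many subtractions. Ho and Tian [16] obtained a related effect from an infinite tower of positive poles.

We use the following Feynman rules.

1. Loop momenta are Euclidean, and results are continued in the external momenta.
2. On photon lines, in the Feynman gauge, $1/(M^2-k^2)$ is replaced by $D(M^2-k^2)$. The photon mass $M>0$ is an infrared regulator.
3. Open electron lines and vertices are the usual ones.
4. The closed loop with two photon legs is smeared once, as a whole (section 4). The other closed loops converge in their gauge invariant form and are unchanged.

Rule 1 turns the Wick rotation prescription of [4] into a definition. It is not equivalent to integrating principal values over Minkowski space, which is known to violate unitarity [17]. Rules 2–4 retain the principle of [4] that smearing is introduced to cure divergent diagrams, but they move it off the individual electron lines.

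## 3 Electron Self Energy in Krein Space

Consider the one-loop self-energy or vertex diagram. Let $z$ be the Feynman parameter of the photon line and $\Delta$ the usual denominator. Rule 2 amounts to the substitutions [Appendix B]

$$\frac1\Delta\to\frac{\Phi(\kappa\Delta/z)}\Delta,\qquad \ln\frac{z\Lambda^2}\Delta\to H\Big(\frac{\kappa\Delta}z\Big),\qquad H(\xi)=\int_\xi^\infty\frac{\Phi(t)}t\,dt,\tag{3.1}$$

in the standard Pauli–Villars expressions with cutoff $\Lambda$.

In Hilbert space the self-energy is [18]

$$\Sigma_{Hi}(p)=\frac\alpha{2\pi}\int_0^1dz\,(2m-z\not p)\ln\frac{z\Lambda^2}\Delta,\qquad \Delta=(1-z)m^2+zM^2-z(1-z)p^2.\tag{3.2}$$

Hence

$$\Sigma_{kr}(p)=\frac\alpha{2\pi}\int_0^1dz\,(2m-z\not p)\,H\Big(\frac{\kappa\Delta}z\Big).\tag{3.3}$$

This is finite, and it is analytic for $p^2<(m+M)^2$. The branch point at $p^2=0$ found in [4] does not occur.

Above threshold, (2.8) gives $\mathrm{Im}\,H(\kappa v-i0)=\pi\theta(-v)+\pi\int_0^\infty\rho(t)\,\theta(-v-t)\,dt$. Therefore, for each of the two scalar coefficients in (3.3),

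$$\mathrm{Im}\,\Sigma_{kr}=\mathrm{Im}\,\Sigma_{Hi}\big|_{M^2}+\int_0^\infty dt\,\rho(t)\,\mathrm{Im}\,\Sigma_{Hi}\big|_{M^2+t}.\tag{3.4}$$

At fixed $p^2$ the integral has a finite range. Each term is an ordinary absorptive part taken with positive weight.

Finally, $H$ is given by (2.4) with $\varphi(\zeta)/\zeta$ in place of $\varphi(\zeta)$. The double pole at $\zeta=0$ yields $H(\xi)=-\ln\xi-\frac32\gamma+O(\xi^{1/2})$, where $\gamma$ is Euler's constant. So, below threshold, the difference between (3.3) and (3.2) vanishes as $\kappa\to0$ if $\Lambda^2=e^{-3\gamma/2}/\kappa$.

## 4 Photon Self Energy in Krein Space

We first explain why electron lines cannot be smeared one at a time. Suppose that each carries the Euclidean propagator $(m-i\not p)\,g(p^2)$, with $g$ real and nonzero. Taking the trace and averaging over angles gives

$$\Pi_{\mu\nu}(0)\propto\delta_{\mu\nu}\int d^4p\,\big(m^2+\tfrac12p^2\big)\,g(p^2)^2\ne0.\tag{4.1}$$

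A transverse tensor that is continuous at $k=0$ must vanish there, so gauge invariance is lost.

For the choice $g=m^2/[p^2(p^2+m^2)]$ of [4], the $m^2$ term of (4.1) diverges logarithmically at $p=0$. The longitudinal part of $\Pi_{\mu\nu}(k)$ then grows like $m^2\ln(m^2/k^2)$ as $k\to0$. Thus equation (4.5) of [4] does not hold.

A closed loop is, however, the coincidence limit of a single Green function in the external field, and this Green function can be smeared as a whole. Schwinger's gauge invariant formula [10] is $\Pi_{\mu\nu}=(k^2\eta_{\mu\nu}-k_\mu k_\nu)\Pi$, with

$$\Pi_{Hi}=-\frac{2\alpha}\pi\int_0^1dx\,x(1-x)\int_0^\infty\frac{ds}s\,e^{-is\Delta},\qquad \Delta=m^2-x(1-x)k^2.$$

Here $s$ is the total proper time of the loop. Rule 4 means that, for spacelike $k$, we take the real part and insert the factor (2.2). The resulting $s$ integral has derivative $-D(\Delta)$ and vanishes as $\Delta\to\infty$, so it equals $H(\kappa\Delta)$. We obtain

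$$\Pi_{kr}(k^2)=-\frac{2\alpha}\pi\int_0^1dx\,x(1-x)\,H\big(\kappa[m^2-x(1-x)k^2]\big).\tag{4.2}$$

The tensor is finite and transverse. Its absorptive part has the form (3.4), with $m^2+t$ in place of $M^2+t$.

With the dimensionless width $\eta=\kappa m^2$,

$$\Pi_{kr}(0)=-\frac\alpha{3\pi}H(\eta),\qquad m^2\Pi_{kr}'(0)=-\frac\alpha{15\pi}\Phi(\eta)=-\frac\alpha{15\pi}\big[1+O(\eta^2\ln\eta)\big].\tag{4.3}$$

The Hilbert space slope is $-\alpha/15\pi$. Unlike the result of [4], (4.2) is regular at $k^2=0$, so the charge can be normalized there.

## 5 Vertex Function in Krein Space

On the mass shell the vertex is $F_1\gamma^\mu+\frac{i\sigma^{\mu\nu}q_\nu}{2m}F_2$. Let $q^2\le0$, and put

$$\Delta=m^2(1-z)^2-xyq^2+zM^2,\qquad d\mu=\delta(1-x-y-z)\,dx\,dy\,dz.$$

Applying (3.1) to the standard expressions [18] gives, before normalization of the electron field,

$$F_1^{kr}=1+\frac\alpha{2\pi}\int d\mu\left[H\Big(\frac{\kappa\Delta}z\Big)+\frac{m^2(1-4z+z^2)+q^2(1-x)(1-y)}\Delta\,\Phi\Big(\frac{\kappa\Delta}z\Big)\right],\tag{5.1}$$

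$$F_2^{kr}=\frac\alpha{2\pi}\int d\mu\,\frac{2m^2z(1-z)}\Delta\,\Phi\Big(\frac{\kappa\Delta}z\Big).\tag{5.2}$$

### 5.1 $F_1^{kr}$ Term

The difference between the Krein and Hilbert space slopes at $q^2=0$ has a limit as $M\to0$. In terms of the beta function $B$, it is [Appendix B]

$$m^2\delta F_1'(0)=\frac\alpha{2\pi}\int_{\mathrm{Re}\,\zeta=-\frac12}\frac{d\zeta}{2\pi i}\,\varphi(\zeta)\eta^{-\zeta}\left[\frac{2-\zeta}3B(2+\zeta,-2\zeta)+\frac{3+\zeta}6B(1+\zeta,2-2\zeta)\right].\tag{5.3}$$

We move the contour to $\mathrm{Re}\,\zeta=-5/2$. At $\zeta=-1$ the bracket has residue $1/3$, and $\varphi(-1)=-\pi^{3/2}/2$. At $\zeta=-2$ the integrand has a pole of third order. Adding the standard slope, and omitting terms that vanish with $M$, we find

$$m^2F_1^{kr\,\prime}(0)=\frac\alpha{3\pi}\left[\ln\frac mM-\frac38-\frac{\pi^{3/2}}4\,\eta+O(\eta^2\ln^2\eta)\right].\tag{5.4}$$

In [4] the third term is $-1/4$.

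At lowest order, the loop functions enter the $2S_{1/2}$–$2P_{1/2}$ splitting of hydrogen through [19]

$$\tfrac12\alpha^4m\,\big[m^2F_1'(0)+m^2\Pi'(0)+\tfrac13F_2(0)\big].$$

As in [4], we take the external Coulomb field and the soft-photon part from the standard theory. Since $\alpha^5m/6\pi=135.6$ MHz, the term $-1/4$ accounts for the whole 33.9 MHz deficit of [4]. Equations (4.3), (5.4) and (5.7) below give instead

$$\Delta E_{kr}=\Delta E_{Hi}-\frac{\sqrt\pi}{24}\,\alpha^5m\,\big[\eta+O(\eta^2\ln^2\eta)\big]\simeq(1052.1-189\,\eta)\ \text{MHz}.\tag{5.5}$$

If $\langle\sigma_1^2\rangle^{1/2}$ is the square of the Planck length, then $\eta\simeq6\times10^{-46}$.

### 5.2 $F_2^{kr}$ Term

At $q^2=0$ and $M\to0$, equations (5.2) and (2.4) give

$$F_2^{kr}(0)=\frac\alpha\pi\int_0^1dz\,z\,\Phi\Big(\frac{\eta(1-z)^2}z\Big)=\frac\alpha{2\pi}+\frac\alpha\pi\int_{\mathrm{Re}\,\zeta=-\frac12}\frac{d\zeta}{2\pi i}\,\varphi(\zeta)\eta^{-\zeta}B(2+\zeta,1-2\zeta).\tag{5.6}$$

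There is no pole at $\zeta=-1$. Near $\zeta=-2$ the product $\varphi B$ behaves as $-(\zeta+2)^{-3}$. Therefore

$$F_2^{kr}(0)=\frac\alpha{2\pi}\big[1-\eta^2\ln^2\eta+O(\eta^2\ln\eta)\big].\tag{5.7}$$

This completes the proof of ii). A Pauli–Villars photon, or the minimal proper time of [9], changes the anomaly at order $m^2/\Lambda^2$. Here $\Lambda^2\sim1/\kappa$, and the first correction is of order $(m/\Lambda)^4$ up to logarithms. No tuning is needed for this, because (2.6) has no term linear in $\xi$.

## 6 Higher Orders in Krein Space

From now on momenta are Euclidean, $m=1$, $M>0$ is fixed, and $\langle k\rangle=(1+k^2)^{1/2}$. The electron line is $(i\not p+m)^{-1}$ and the vertex is $ie\gamma_\mu$.

We treat the closed loop with $N$ photon legs, summed over orderings, as a vertex $T_N$. It vanishes for odd $N$, and $T_2$ is given by (4.2). The box $T_4$ is defined by subtracting its integrand at zero external momenta. For $N\ge6$ the loop converges. These are the usual gauge invariant loops for $N\ge4$, so every $T_N$ is transverse in each leg [19]. Each is smooth, and it and its derivatives are polynomially bounded [Appendix C].

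### 6.1 Finiteness and Gauge Invariance

Once closed loops are regarded as vertices, the remaining electron lines form open paths. Every connected diagram therefore has a spanning tree that contains all its electron lines, and all independent loop momenta can be assigned to photon lines.

By (2.5), each such line is a Schwartz function of its momentum. All other factors, and their derivatives, are polynomially bounded. Hence every diagram converges absolutely and is smooth in the external momenta.

Now contract an external photon of momentum $q$ with $q_\mu$, keeping the internal photon momenta fixed. An insertion on a closed loop gives zero. Insertions along an open line telescope, because $i\not q=(i\not p+i\not q+m)-(i\not p+m)$. Absolute convergence allows us to integrate these identities. At every order, the loop contributions to the one-particle irreducible photon functions are therefore transverse, and

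$$q_\mu\Gamma_\mu(p+q,p)=e\,[S^{-1}(p+q)-S^{-1}(p)].\tag{6.1}$$

Here $S$ is the full electron propagator and $\Gamma_\mu$ the proper vertex. The argument applies to any photon covariance of Schwartz class.

### 6.2 Comparison with Hilbert Space

To compare the two theories, mass, charge and field must be normalized in the same way. We add the gauge invariant terms

$$c_1\bar\psi(\not\partial+ie\not A)\psi+c_2\bar\psi\psi+\tfrac14c_3F_{\mu\nu}F_{\mu\nu}.$$

The $c_i$ are power series in $e^2$ without constant term. They are fixed order by order by

$$S^{-1}(p)=i\not p+m+O(p^2),\qquad \Pi(0)=0,\tag{6.2}$$

where $\Pi$ is the full photon self-energy. By section 6.1, their coefficients are finite for every $\kappa>0$.

In closed loops the factors $1+c_1$ cancel, and the mass becomes $m_0=(m+c_2)/(1+c_1)$. Mass insertions converge in gauge invariant form and are not smeared. They add to (4.2) the term

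$$\frac{2\alpha}\pi\int_0^1dx\,x(1-x)\ln\frac{m_0^2+x(1-x)k^2}{m^2+x(1-x)k^2}.$$

The argument of section 6.1 is unaffected.

Let $G^{kr}$ be the coefficient of $e^r$ in any connected Green function. Let $G^{Hi}$ be the same coefficient in QED with photon mass $M$, renormalized at zero momentum. Our result is the following.

*For every $r$ and every $0<\delta<\frac12$ there is a constant $K$ such that, for all external momenta $p$ and all $0<\kappa\le1$,*

$$|G^{kr}(p)-G^{Hi}(p)|\le K(1+|p|)^K\,\kappa^\delta.\tag{6.3}$$

The proof rests on an estimate for theories with a cutoff. Fix a maximal order $r_0$. Let $C=\sum_je^jC_j$ be a smooth covariance with a photon entry and an electron entry. Put $b=2$ for the first and $b=1$ for the second, and define

$$\|C\|_\beta=\max_{j\le r_0,\ |w|\le4}\ \sup_k\ \langle k\rangle^{b+|w|-\beta}\,|\partial^wC_j(k)|.\tag{6.4}$$

Let $V$ be a local interaction of dimension at most four. We require that it vanish at $e=0$, and that its part of order $e^r$ contain at most $r+2$ fields.

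Denote by $L_{r,n}$ the connected amputated functions of order $e^r$ with $n$ legs. Let $d$ be the total dimension of the legs, counting $1$ for a photon and $3/2$ for an electron. The *normalization data* $\nu$ are the numbers $\partial^wL_{r,n}(0)$ with $d+|w|\le4$ and $r\le r_0$.

Suppose that two such theories have covariances of compact support, and that $\|C\|_0$, $\|C'\|_0$, $|\nu|$ and $|\nu'|$ are at most $K_0$. Then, for $0<\beta<1$ [Appendix D],

$$|L_{r,n}(p)-L'_{r,n}(p)|\le K(1+|p|)^K\big(\|C-C'\|_\beta+|\nu-\nu'|\big).\tag{6.5}$$

The constant $K$ depends only on $r_0$, $\beta$ and $K_0$, and not on the supports.

Choose a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $C^0$ be the free covariance of QED, and let $\nu_0$ be the data whose only nonzero entry is the vertex $ie\gamma_\mu$. Renormalized QED is the limit $\Lambda\to\infty$ of the theory with covariance $\chi(\langle k\rangle/\Lambda)C^0$ and with counterterms chosen so that $\nu=\nu_0$ [12]. The existence of this limit also follows from (6.5), applied to two values of $\Lambda$.

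We prove (6.3) in three steps.

First, we move the smearing of the closed loop into the photon line. Up to a constant, the two-leg loop is the ordinary one with mass $m_0$, plus

$$R(k)=-\frac{2\alpha}\pi\int_0^1dx\,x(1-x)\int_1^{1+x(1-x)k^2}\frac{1-\Phi(\kappa u)}u\,du.\tag{6.6}$$

Clearly $R(0)=0$. Equation (2.5) with $\delta=1$ gives $|\partial^wR|\le K\alpha\kappa\langle k\rangle^{2-|w|}$.

Summing all insertions of $R$ leaves the Green functions unchanged and replaces the photon covariance by

$$C^\kappa=D\sum_{j\ge0}(RDP)^j,\qquad D=D(k^2+M^2),\qquad P_{\mu\nu}=k^2\delta_{\mu\nu}-k_\mu k_\nu.\tag{6.7}$$

The electron entry of $C^\kappa$ is that of $C^0$. By (2.5), each coefficient of the photon entry is a Schwartz function and satisfies

$$|\partial^w(C^\kappa-C^0)|\le K\langle k\rangle^{-2-|w|}\min(1,\kappa\langle k\rangle^2).$$

Consequently

$$\|C^\kappa\|_0\le K,\qquad \|C^\kappa-C^0\|_\beta\le K\kappa^{\beta/2}.\tag{6.8}$$

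Second, we show that the normalization data of the Krein theory are exactly $\nu_0$.

- Functions with one or three photon legs and no others vanish by charge conjugation.
- The photon self-energy is $P_{\mu\nu}\Pi$ and vanishes to fourth order at $k=0$, by (6.2) and $R(0)=0$.
- The electron self-energy is $O(p^2)$, by (6.2).
- Differentiating (6.1) at $q=0$ gives $\Gamma_\mu(0,0)=ie\gamma_\mu$.
- Differentiating the transversality relation shows that the irreducible four-photon function vanishes at zero momenta.

Every reducible contribution to the data contains one of the vanishing factors above. This exhausts the terms with $d+|w|\le4$.

Third, we approximate the Krein theory by theories to which (6.5) applies. For fixed $\kappa$ there are interactions $V^\Lambda$ of the allowed type with the following property [Appendix C]. With covariance $\chi(\langle k\rangle/\Lambda)C^\kappa$, their functions $L_{r,n}$ converge to the Krein ones, together with all derivatives. In particular, their data tend to $\nu_0$.

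Apply (6.5) to this theory and to QED with the same cutoff, and let $\Lambda\to\infty$. Multiplication by $\chi(\langle k\rangle/\Lambda)$ changes the bounds (6.8) only by a constant factor. Taking $\beta=2\delta$, we obtain (6.3) for the amputated functions. The connected Green functions are obtained by attaching covariances to the legs, and by adding the covariance itself in the two-point case. A last use of (6.8) proves (6.3), and with it iii).

## 7 Conclusion

With the light-cone fluctuation kept exactly and assigned to diagrams by the rules of section 2, Krein regularization is finite and gauge invariant at every order. It converges to renormalized QED with an error $O(\kappa^\delta)$ for every $\delta<1/2$. The ghost pole, the longitudinal photon self-energy and the Lamb shift deficit of the earlier calculation are all absent. The negative-frequency modes make the smeared propagator real at spacelike momenta, but they leave no negative weight in its spectral density.

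The results have three limits. They concern the Euclidean rules of section 2, and not products of principal values in Minkowski space. The estimate (6.3) is proved at Euclidean momenta and for $M>0$. Finally, we have derived the absorptive parts only for the one-loop self-energies, and we do not claim a proof of unitarity to all orders at fixed $\kappa$. Such a proof would require extending the cutting rules known for entire form factors [20] to the continuum in (2.8).

## A More details about equations (2.4)–(2.6)

For $-2<\mathrm{Re}\,\zeta<-1$ the integrals

$$\int_0^\infty\xi^{\zeta-1}\big(e^{-\xi^2/\tau^2}-1\big)d\xi=\tfrac12\Gamma(\zeta/2)\,\tau^\zeta,\qquad \int_0^\infty\tau^\zeta\sin\tau\,d\tau=\Gamma(1+\zeta)\cos\frac{\pi\zeta}2$$

converge absolutely. Hence $\varphi$ is the Mellin transform of $\Phi-1$. The reflection formula gives

$$\varphi(\zeta)=-\frac{\pi^2}{4\sin^2(\pi\zeta/2)\,\Gamma(-\zeta)\,\Gamma(1-\zeta/2)}.\tag{A.1}$$

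The only singularities are a simple pole of residue $1$ at $\zeta=0$ and double poles at $\zeta=-2,-4,\dots$

By Stirling's formula, $\varphi$ decreases in vertical strips like a power of $|\mathrm{Im}\,\zeta|$ times $e^{-\pi|\mathrm{Im}\,\zeta|/4}$. Mellin inversion and a shift across $\zeta=0$ give (2.4), which converges for $|\arg\xi|<\pi/4$. Each operation $\xi\partial_\xi$ inserts a factor $-\zeta$. Taking $c$ large, or $c=-\delta$, gives (2.5).

Near $\zeta=-2n+\epsilon$ we have

$$\varphi=-\frac1{n!\,(2n-1)!}\left[\frac1{\epsilon^2}+\frac{\psi(2n)+\frac12\psi(n+1)}\epsilon+O(1)\right].$$

The residues of $\varphi\,\xi^{-\zeta}$ are therefore the terms of (2.6).

To bound the remainder, use $|\Gamma(a+it)|^2\ge\Gamma(a)^2/\cosh\pi t$ for $a\ge\frac12$. On the line $\zeta=-2n-1+it$, equation (A.1) then gives

$$|\varphi|\le\frac{Ke^{-\pi|t|/4}}{(2n)!\,\Gamma(n+\frac32)}.$$

The remainder thus tends to zero as $n\to\infty$, for every $\xi>0$.

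## B More details about equations (3.1) and (5.3)

Let $\mathcal C$ be the positively oriented boundary of the sector $|\arg(v-M^2/2)|<\pi/8$. By (2.5) and Cauchy's theorem, for $u\ge M^2$,

$$D(u)=-\int_{\mathcal C}\frac{dv}{2\pi i}\,\frac{D(v)}{u-v},\qquad \int_{\mathcal C}D(v)\,dv=0.\tag{B.1}$$

Thus the photon line is a superposition of ordinary lines with squared masses $M^2-v$, and the total weight is zero. We may therefore subtract a line of fixed mass from each of them.

At Euclidean external momenta, the loop integral and the $v$ integral then converge absolutely, since $|u-v|\ge(u-M^2/2)\sin(\pi/8)$. The masses $M^2-v$ avoid the negative real axis. The usual Feynman parameter formulas hold for them by analytic continuation in the squared mass.

In those formulas $v$ enters only through $1/(\Delta-zv)$ and $\ln(\Delta-zv)$, where $\Delta/z\ge M^2$. Terms independent of $v$ drop out. By (B.1), the first expression becomes $D(\Delta/z)/z$. The superposition of $-\ln(u-v)$ has derivative $-D(u)$ and vanishes as $u\to\infty$, so it equals $H(\kappa u)$. This proves (3.1).

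For the vertex off the mass shell,

$$\Delta=(1-z)m^2+zM^2-xzp'^2-yzp^2-xyq^2.$$

The inequality $\Delta/z\ge M^2$ persists for $p^2,p'^2\le m^2$ and $q^2\le0$. The continuation to the mass shell therefore meets no singularity.

Now put $\omega=1-z$ and $v=m^2\omega^2/z+M^2$. Differentiating (5.1) at $q^2=0$ and integrating over $x$ and $y$ gives

$$F_1^{kr\,\prime}(0)=\frac\alpha{2\pi}\int_0^1dz\left[\Big(\omega+\frac{\omega^3}{3z}\Big)D(v)-\frac{m^2(\omega^2-2z)\,\omega^3}{6z^2}D'(v)\right].\tag{B.2}$$

The Hilbert space slope is the same expression with $D=1/v$. By (2.5) with $\delta=\frac12$, the difference of the two integrands is bounded by $Kz^{-1/2}$, uniformly in $M$. We may thus set $M=0$ in the difference and insert

$$D(v)-\frac1v=\int_{\mathrm{Re}\,\zeta=-\frac12}\frac{d\zeta}{2\pi i}\,\varphi(\zeta)\,\kappa^{-\zeta}v^{-1-\zeta}.$$

With $v^{-1-\zeta}$ in place of $D$, the bracket in (B.2) becomes

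$$m^{-2-2\zeta}\left[\frac{2-\zeta}3\,z^{1+\zeta}\omega^{-1-2\zeta}+\frac{3+\zeta}6\,z^\zeta\omega^{1-2\zeta}\right].$$

Integration over $z$ gives (5.3).

## C More details about the closed loops in section 6

Multiply all covariances by $\chi(\langle k\rangle/\Lambda)$, and keep the QED vertex and the terms $c_i$. Consider a closed loop with momentum $\ell$, with $N$ photon legs of momenta $k$, and with any fixed number of two-leg insertions.

Each insertion grows at most linearly in its momentum and brings one more propagator. Also $\langle\ell+k\rangle^{-1}\le K\langle k\rangle\langle\ell\rangle^{-1}$. After $|w|$ derivatives in $k$, the integrand is therefore bounded by

$$K(1+|k|)^K\langle\ell\rangle^{-N-|w|},\tag{C.1}$$

uniformly in $\Lambda$.

If $N+|w|\ge5$, dominated convergence gives the uncut integral as $\Lambda\to\infty$. Summed over insertions, this is the corresponding derivative of the gauge invariant loop with mass $m_0$. For $N=2$ it is the derivative of $T_2$ with the term $R$ removed, as required after (6.7). Loops with odd $N$ vanish in the presence of the cutoff too.

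The remaining Taylor coefficients have $N=2$, $|w|\le2$, or $N=4$, $w=0$. We add a local polynomial in $A$, of dimension at most four, that makes them equal to those of the gauge invariant loops. This defines $V^\Lambda$.

By Taylor's formula, the corrected loops converge with all their derivatives, under polynomial bounds that are uniform in $\Lambda$. Open lines converge in the same way. At fixed $\kappa$, the photon lines supply a Schwartz majorant in all remaining loop momenta, as in section 6.1. Dominated convergence now applies to every diagram and to its derivatives.

## D More details about equation (6.5)

We follow the inductive method of [11, 12]. Put $C^\lambda=[1-\chi(\langle k\rangle/\lambda)]C$ for $\lambda\ge\frac12$. Let $L^\lambda$ generate the connected amputated functions with covariance $C^\lambda$, with field-independent terms omitted. Then $L^{1/2}=L$, and $L^\lambda=V$ for large $\lambda$. With Grassmann signs understood,

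$$\partial_\lambda L^\lambda=\frac12\Big\langle\frac\delta{\delta\phi},\dot C\frac\delta{\delta\phi}\Big\rangle L^\lambda-\frac12\Big\langle\frac{\delta L^\lambda}{\delta\phi},\dot C\frac{\delta L^\lambda}{\delta\phi}\Big\rangle,\qquad \dot C=\partial_\lambda C^\lambda.\tag{D.1}$$

The function $\dot C$ is supported in $\lambda\le\langle k\rangle\le2\lambda$, and its coefficients obey $|\partial^w\dot C_j|\le K\lambda^{-1-b-|w|}$.

Choose $\epsilon>0$ with $\epsilon r_0+\beta<1$. We first show, for $|w|\le4$, that

$$|\partial^wL^\lambda_{r,n}(p)|\le K\lambda^{4-d-|w|+\epsilon r}(1+|p|/\lambda)^K.\tag{D.2}$$

Since $L_{r,n}^\lambda=0$ for $n>r+2$, we use induction upwards in $r$ and, at fixed $r$, downwards in $n$. The first term of (D.1) involves $n+2$ legs at order at most $r$. The second involves only orders below $r$. Both are therefore controlled by the induction hypothesis.

The two contracted legs have total dimension $4-b$. Apart from powers of $\lambda^\epsilon$, the two terms are bounded by the powers

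$$\lambda^4\,\lambda^{-1-b}\,\lambda^{4-d-(4-b)-|w|}\qquad\text{and}\qquad\lambda^{-1-b}\,\lambda^{8-d-(4-b)-|w|}.$$

Both equal $\lambda^{3-d-|w|}$. The orders in $e$ add up to at most $r$, so

$$|\partial_\lambda\partial^wL^\lambda_{r,n}(p)|\le K\lambda^{3-d-|w|+\epsilon r}(1+|p|/\lambda)^K.\tag{D.3}$$

The dimension $d$ is an integer, so there are two cases.

If $d+|w|\ge5$, the corresponding derivative of $V$ vanishes. We integrate (D.3) down from infinity. The integral converges because $\epsilon r<1$, and it gives (D.2).

If $d+|w|\le4$, we first set $p=0$ and integrate up from $\lambda=\frac12$, where the initial value is an entry of $\nu$. The exponent $4-d-|w|+\epsilon r$ is positive, so (D.2) holds at $p=0$. It extends to all $p$ through

$$\partial^wL(p)=\partial^wL(0)+\int_0^1dt\,(p\cdot\partial)\,\partial^wL(tp),$$

applied in decreasing order of $|w|$. This proves (D.2).

Now put $\varrho=\|C-C'\|_\beta+|\nu-\nu'|$ and subtract the two flow equations. Each resulting term contains exactly one difference, either $\dot C-\dot C'$ or $L^\lambda-L'^\lambda$. The other factors are bounded as above. The covariance difference satisfies

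$$|\partial^w(\dot C_j-\dot C_j')|\le K\varrho\,\lambda^{\beta-1-b-|w|}.$$

The same induction therefore gives (D.3) and (D.2) for $L^\lambda-L'^\lambda$, with an extra factor $\varrho\lambda^\beta$. The downward integration still converges, because $\epsilon r_0+\beta<1$. The upward integration starts from $\nu-\nu'$. Setting $\lambda=\frac12$ proves (6.5).

## References

[1] J.-P. Gazeau, J. Renaud, M.V. Takook, Class. Quantum Grav. 17 (2000) 1415.

[2] L.H. Ford, Phys. Rev. D 51 (1995) 1692.

[3] S. Rouhani, M.V. Takook, Int. J. Theor. Phys. 48 (2009) 2740.

[4] B. Forghan, M.V. Takook, A. Zarei, Ann. Phys. 327 (2012) 2388, arXiv:1206.2796.

[5] M.V. Takook, Mod. Phys. Lett. A 37 (2022) 2250059, arXiv:2112.05390.

[6] M.V. Takook, *Fourier transform of the scalar propagator with quantum light-cone fluctuations*, arXiv:2611.18703.

[7] T.D. Lee, G.C. Wick, Phys. Rev. D 2 (1970) 1033.

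[8] G.V. Efimov, Ann. Phys. 71 (1972) 466.

[9] M. Bakr, *Minimum virtual proper time and finite mass–charge matching in QED*, arXiv:2606.22666.

[10] J. Schwinger, Phys. Rev. 82 (1951) 664.

[11] J. Polchinski, Nucl. Phys. B 231 (1984) 269; G. Keller, C. Kopper, M. Salmhofer, Helv. Phys. Acta 65 (1992) 32.

[12] G. Keller, C. Kopper, Phys. Lett. B 273 (1991) 323.

[13] J.S. Feldman, T.R. Hurd, L. Rosen, J.D. Wright, *QED: A Proof of Renormalizability*, Springer (1988).

[14] T. Padmanabhan, Phys. Rev. Lett. 78 (1997) 1854.

[15] D. Campo, *Problems with models of a fundamental length*, arXiv:1004.5324.

[16] P.-M. Ho, Y.-Y. Tian, *UV-finite scalar field theory with unitarity*, arXiv:hep-th/0410248.

[17] D. Anselmi, *The quest for purely virtual quanta: fakeons versus Feynman-Wheeler particles*, arXiv:2001.01942.

[18] M.E. Peskin, D.V. Schroeder, *An Introduction to Quantum Field Theory*, Addison-Wesley (1995), sections 6.3 and 7.1.

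[19] C. Itzykson, J.-B. Zuber, *Quantum Field Theory*, McGraw-Hill (1980), chapters 7 and 8.

[20] R. Pius, A. Sen, arXiv:1604.01783; F. Briscese, L. Modesto, arXiv:1803.08827.
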